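\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\TT}{\mathrm{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vd}{\dot{\partial}}
\newcommand{\ri}{\mathrm{Ric}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\can}{\mathbb{C}}
\DeclareMathOperator{\di}{div}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title[A direct proof of the weakly Landsberg Schur theorem]{A direct proof of the Schur theorem \\ for weakly Landsberg Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Villase\~nor showed that, for a Finsler metric with $\ri=\rho(x)F^2$, the form $(n-2)\,\dd\rho$ is the average over the indicatrix of an expression in the mean Landsberg tensor. In particular, $\rho$ is constant on a connected weakly Landsberg manifold of dimension $n\geq3$. His argument rests on the first variation of the Finslerian Hilbert functional. We give a short proof of the same formula with no calculus of variations. Differentiating the definition of $\ri$ in $x$ and in $y$ produces a pointwise identity, and the formula follows by integrating it over a single indicatrix.
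\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The theorem named after Schur \cite{Schur}, in its Ricci version, says that if the Ricci curvature of a connected Riemannian manifold of dimension $n\geq3$ does not depend on the direction, then it does not depend on the point either. Whether this survives in Finsler geometry is an old question \cite{BaoRobles}, still open as far as we know.

The answer is affirmative for Randers metrics \cite{Robles} and for Berwald metrics \cite{DKY}; other special classes are listed in \cite[\S1]{Vil}. Villase\~nor \cite{Vil} passed from Berwald to weakly Landsberg metrics by means of a formula valid for every Einstein Finsler metric. The aim of this article is a simpler proof of that formula. The notation in its statement is recalled in \S\ref{prelims}.

\begin{quote}
{\bf Theorem} (\cite[Th. 4.1 and Cor. 4.2]{Vil}). Let $(M^n,F)$, $n\geq2$, be a Finsler manifold with $\ri=\rho F^2$ for some $\rho\colon M\to\mathbb{R}$. Let $P_i$ be its mean Landsberg tensor, $\omega$ its Hilbert form, and $\PP=g^{ij}(P_{i|j}-P_iP_j+P_{i|0\,\cdot j})$. Then
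\[
(n-2)\,\dd\rho=-2n\,\langle\PP_{|0}\,\omega\rangle,
\]
where $\langle\;\rangle$ is the average over the indicatrix. In particular, if $M$ is connected, $n\geq3$ and $P_i=0$, then $\rho$ is constant.
\end{quote}

The proof in \cite{Vil}, the only one known to us, builds on work of Hohmann, Pfeifer and Voicu \cite{HPV19,HPV22}. It takes the first variation formula for the Finslerian Hilbert functional from Chen and Shen \cite{ChSh}, evaluates it along diffeomorphisms of $M$, varies a second functional in the same way, and localizes both results with test vector fields.

We replace all of this with an identity that holds at each point of the slit tangent bundle, for any Finsler metric:
\begin{equation}\label{key}
\partial_k\ri-S(\ri_{\cdot k})=2\left(P_{k|0|0}+P_aR^a_k\right)+\di\bigl(R^i_{k|0}\,\vd_i\bigr).
\end{equation}
Here $S$ is the geodesic spray and $R^i_k$ is the Riemann curvature. To prove \eqref{key}, we differentiate the definition of $\ri$ and use that the geodesic flow preserves the Liouville measure. The last term has zero average on each indicatrix, while for an Einstein metric the left hand side has average $\frac{n-2}{n}\partial_k\rho$. This already settles the weakly Landsberg case. One more Lie bracket brings the Landsberg term into the form stated above. The only facts that we quote are the textbook properties \eqref{facts}.

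We have not found \eqref{key} in the literature, but the tools are familiar. The divergence formulas of \S\ref{volume} appear, for the projectivized bundle, in \cite{ChSh,HPV19}. Linearizing $\ri$ with respect to the spray, as in \eqref{linearization}, is the usual Palatini-type step of variational calculations. Commuting the geodesic vector field with divergences is a standard device in integral geometry \cite{DP,PSU}. The operator that acts on $P_i$ in \eqref{key} is the Jacobi operator, which is known to give twice the $\chi$-curvature when applied to the mean Cartan tensor (see \cite{LiShen}). Finally, \eqref{moment} is the identity of \cite[Lem. 3.5]{Vil}, with a different proof.

In \S\ref{prelims} we fix the notation and derive the rules for divergences and averages. The two pointwise lemmas are proved in \S\ref{identities}, and the theorem in \S\ref{results}. Some final comments are collected in \S\ref{conclusions}.

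\section{Notation and conventions}\label{prelims}

Throughout, $F$ is a Finsler metric on a manifold $M$ of dimension $n\geq2$. That is, $F$ is smooth, positive and positively $1$-homogeneous on $\TT M\setminus\mathbf{0}$, and $g_{ij}=\frac12(F^2)_{\cdot i\cdot j}$ is positive definite. We work in one fixed natural chart $(x^i,y^i)$, and write $\partial_i=\partial/\partial x^i$, $\vd_i=\partial/\partial y^i$, $f_{\cdot i}=\vd_if$ and $\can=y^i\vd_i$. Vector fields need only be defined on this chart. Indices are moved with $g_{ij}$, so $y_i=FF_{\cdot i}$ and $y_{i\,\cdot j}=g_{ij}$. The Hilbert form has components $\omega_i=y_i/F$. All signs agree with those of \cite{Vil}.

\subsection{Finsler geometry and Einstein metrics}

The \emph{spray} is the vector field $S=y^i\partial_i-2G^i\vd_i$ determined by the Euler--Lagrange equations
\begin{equation}\label{EL}
S\bigl((F^2)_{\cdot k}\bigr)=\partial_k(F^2).
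\end{equation}
Put
\[
N^i_j:=G^i_{\cdot j},\qquad N:=N^i_i,\qquad \delta_i:=\partial_i-N^a_i\vd_a .
\]
The $G^i$ are $2$-homogeneous, so $S=y^i\delta_i$. Combinations of the $\delta_i$ are called \emph{horizontal}, and those of the $\vd_i$ \emph{vertical}. The \emph{Riemann curvature} and the \emph{Ricci scalar} are
\begin{equation}\label{riemann}
R^i_k:=2\,\partial_kG^i-S(N^i_k)-N^i_aN^a_k,\qquad \ri:=R^i_i .
\end{equation}
The metric is \emph{Einstein} if $\ri=\rho F^2$ for a function $\rho$ on $M$.

Let $\Gamma^i_{jk}=\Gamma^i_{kj}$ be the symbols of the Chern connection. A subscript $|j$ denotes its horizontal covariant derivative, and $|0$ the contraction of the latter with $y^j$. We use the following standard facts \cite{BCS,Shen}:
\begin{equation}\label{facts}
\delta_iF=0,\qquad g_{ij|k}=0,\qquad \Gamma^i_{jk}y^k=N^i_j,\qquad g_{ia}R^a_k=g_{ka}R^a_i .
\end{equation}
By the third one, $y^i_{|j}=0$ and
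\[
f_{|0}=Sf,\qquad X^i_{|0}=SX^i+N^i_aX^a,\qquad \theta_{k|0}=S\theta_k-N^a_k\theta_a .
\]

The \emph{mean Landsberg tensor} is $P_i:=N_{\cdot i}-\Gamma^a_{ai}$, and $F$ is \emph{weakly Landsberg} if it vanishes. Since $N$ is $1$-homogeneous, $y^iP_i=N-N=0$. We set
\begin{equation}\label{PQ}
\PP:=g^{ij}\left(P_{i|j}-P_iP_j+P_{i|0\,\cdot j}\right),\qquad Q_k:=P_{k|0|0}+P_aR^a_k .
\end{equation}

\subsection{Divergences and fiber averages}\label{volume}

Divergences are taken with respect to the Liouville measure $\det g\;\dd^nx\,\dd^ny$. As for any smooth positive measure,
\[
\di(fV)=f\di V+Vf,\qquad \di[V,W]=V(\di W)-W(\di V).
\]
From $g_{ab|i}=0$ we get $\delta_i\log\det g=2\Gamma^a_{ai}$, and so $\di\delta_i=2\Gamma^a_{ai}-N_{\cdot i}$. Hence, for arbitrary functions $X^i$,
\begin{equation}\label{hor}
\di(X^i\delta_i)=X^i_{|i}-P_iX^i=\delta_iX^i+N_{\cdot i}X^i-2P_iX^i .
\end{equation}
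The total symmetry of $g_{ab\,\cdot i}$ gives $\vd_j(g^{ij}\det g)=0$. Hence, for arbitrary functions $\theta_i$,
\begin{equation}\label{ver}
\di(g^{ij}\theta_i\,\vd_j)=g^{ij}\theta_{i\,\cdot j}.
\end{equation}
In particular, $\di\can=n$ and $\di S=0$. The second equality is Liouville's theorem, which we use in the form
\begin{equation}\label{liouville}
S(\di V)=\di[S,V]\qquad\text{for every vector field }V.
\end{equation}

The \emph{indicatrix} $\varSigma_x=\{y\in\TT_xM\colon F(x,y)=1\}$ is compact and carries the volume form $d\varSigma_x=\det g\;\imath_{\can}(\dd^ny)$. The \emph{fiber average} of a function $f$ is
\[
\langle f\rangle(x):=\frac{\int_{\varSigma_x}f\,d\varSigma_x}{\int_{\varSigma_x}d\varSigma_x},
\]
and $1$-forms are averaged componentwise. On homogeneous objects this is the average used in \cite{Vil}.

Call a vector field $Y$ \emph{tangential} if it is vertical and $YF=0$. Our only integration rule is
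\begin{equation}\label{stokes}
\langle\di Y\rangle=0\qquad\text{for every tangential }Y.
\end{equation}
Indeed, let $Y=Y^i\vd_i$ and $\phi\in C_c^\infty(0,\infty)$. Then $\phi(F)\det g\,\di Y=\vd_i(\phi(F)\det g\;Y^i)$ has zero integral over $\TT_xM$. In polar coordinates $y=tu$, $u\in\varSigma_x$, this reads
\[
\int_0^\infty\phi(t)\,t^{n-1}\int_{\varSigma_x}(\di Y)(x,tu)\,d\varSigma_x(u)\,\dd t=0 .
\]
As $\phi$ is arbitrary, the inner integral vanishes at $t=1$.

For example, let $\rho$ be a function on $M$ and fix $k$. The field
\[
Y=y_k\,g^{ij}\partial_i\rho\;\vd_j-F^{-2}y_k\,(S\rho)\,\can
\]
is tangential, and the coefficient of $\can$ is $0$-homogeneous. By \eqref{ver}, $\di Y=\partial_k\rho-nF^{-2}y_k\,S\rho$. Therefore
\begin{equation}\label{moment}
n\,\langle y_k\,S\rho\rangle=\partial_k\rho .
\end{equation}

\section{Differentiation along the spray}\label{identities}

Evaluating on the coordinate functions $x^i$, $y^i$ and using \eqref{riemann}, one finds
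\[
[S,\delta_k]=N^i_k\delta_i+R^i_k\vd_i,\qquad [S,\vd_k]=-\delta_k+N^i_k\vd_i .
\]
So, for arbitrary functions $X^i$ and $Y^i$,
\begin{equation}\label{bracket}
\begin{split}
[S,\,X^i\delta_i+Y^i\vd_i]&=\left(SX^i+N^i_aX^a-Y^i\right)\delta_i\\
&\quad+\left(SY^i+N^i_aY^a+R^i_aX^a\right)\vd_i .
\end{split}
\end{equation}
Both lemmas below come from combining \eqref{bracket} with \eqref{liouville}. Neither assumes that $F$ is Einstein.

\subsection{First lemma}

\begin{lemma}\label{first}
For each $k$, the vector field $W_k:=R^i_{k|0}\,\vd_i$ is tangential, and
\[
\partial_k\ri-S(\ri_{\cdot k})=2Q_k+\di W_k .
\]
\end{lemma}

\begin{proof}
By \eqref{riemann},
\[
\ri=2\,\partial_iG^i-N^i_aN^a_i+2G^iN_{\cdot i}-y^i\partial_iN .
\]
Let $D$ be either $\partial_k$ or $\vd_k$. It commutes with all coordinate derivatives, so
\begin{equation}\label{linearization}
D\,\ri=2\,\delta_i(DG^i)+2N_{\cdot i}\,DG^i-S(DN)-(Dy^i)\,\partial_iN .
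\end{equation}
Introduce the horizontal fields $A:=2(\partial_kG^i)\,\delta_i$ and $B:=N^i_k\delta_i$. By \eqref{hor}, the two cases of \eqref{linearization} are
\begin{align*}
\partial_k\ri&=\di A+4P_i\,\partial_kG^i-S(\partial_kN),\\
\ri_{\cdot k}&=2\di B+4P_iN^i_k-S(N_{\cdot k})-\partial_kN .
\end{align*}
Again by \eqref{hor}, $N_{\cdot k}=\di\delta_k+2P_k$. Apply $S$ to the second line and subtract the result from the first. The terms $S(\partial_kN)$ cancel, leaving
\begin{equation}\label{split}
\begin{split}
\partial_k\ri-S(\ri_{\cdot k})&=2\left\{SSP_k-2S(P_iN^i_k)+2P_i\,\partial_kG^i\right\}\\
&\quad+\left\{\di A-2S(\di B)+SS(\di\delta_k)\right\}.
\end{split}
\end{equation}

The first brace is $Q_k$. Indeed, $P_{k|0}=SP_k-P_iN^i_k$ gives
\[
P_{k|0|0}=SSP_k-2S(P_iN^i_k)+P_i\left(SN^i_k+N^i_aN^a_k\right),
\]
and the last parenthesis is $2\,\partial_kG^i-R^i_k$ by \eqref{riemann}.

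By \eqref{liouville}, the second brace is the divergence of
\[
A+\bigl[S,\,[S,\delta_k]-2B\bigr]=A+\bigl[S,\,-N^i_k\delta_i+R^i_k\vd_i\bigr].
\]
This field annihilates $F$, because it is built from horizontal fields and their brackets. By \eqref{bracket}, it equals
\[
\left(2\,\partial_kG^i-SN^i_k-N^i_aN^a_k-R^i_k\right)\delta_i+\left(SR^i_k+N^i_aR^a_k-R^i_aN^a_k\right)\vd_i .
\]
The horizontal part vanishes by \eqref{riemann}, and the vertical part is $W_k$.
\end{proof}

\subsection{Second lemma}

The next lemma relates the two quantities in \eqref{PQ}. It is not needed for weakly Landsberg metrics, where both vanish.

\begin{lemma}\label{second}
The vector field $Q^i\vd_i$ is tangential, and $\di(Q^i\vd_i)=\PP_{|0}$.
\end{lemma}

\begin{proof}
Let $Z:=P^i\delta_i+P^i_{|0}\,\vd_i$. By \eqref{hor} and \eqref{ver}, $\di Z=\PP$. By \eqref{bracket} and the symmetry of $R$ in \eqref{facts},
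\[
[S,Z]=\bigl(P^i_{|0|0}+R^i_aP^a\bigr)\vd_i=Q^i\vd_i .
\]
So \eqref{liouville} gives $\di(Q^i\vd_i)=S\PP=\PP_{|0}$. Finally, $SF=0$ and $ZF=F^{-1}(y^iP_i)_{|0}=0$, whence $[S,Z]F=0$.
\end{proof}

\section{Main results}\label{results}

\begin{thm}\label{main}
Let $(M,F)$ be a Finsler manifold of dimension $n\geq2$ with $\ri=\rho F^2$, where $\rho$ is a function on $M$. Then
\[
(n-2)\,\dd\rho=2n\,\langle Q_k\rangle\,\dd x^k=-2n\,\langle\PP_{|0}\,\omega\rangle .
\]
\end{thm}

\begin{proof}
By \eqref{EL},
\[
\partial_k(\rho F^2)-S\bigl((\rho F^2)_{\cdot k}\bigr)=F^2\,\partial_k\rho-2y_k\,S\rho .
\]
Substitute this into Lem. \ref{first} and average. By \eqref{stokes} and \eqref{moment},
\[
\Bigl(1-\frac2n\Bigr)\partial_k\rho=2\,\langle Q_k\rangle,
\]
which is the first equality. By Lem. \ref{second}, the field $y_k\,Q^i\vd_i$ is tangential and has divergence $y_k\PP_{|0}+Q_k$. Since $y_k=\omega_k$ on the indicatrix, \eqref{stokes} gives $\langle Q_k\rangle=-\langle\PP_{|0}\,\omega_k\rangle$, which is the second equality.
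\end{proof}

Expanding $\PP_{|0}$ with $g^{ij}_{|0}=0$, we obtain the Schur theorem.

\begin{cor}\label{schur}
Let $(M,F)$ be a connected Finsler manifold of dimension $n\geq3$ with $\ri=\rho F^2$, where $\rho$ is a function on $M$. Suppose that $F$ is weakly Landsberg, or only that\footnote{In the arXiv version of \cite[Cor. 4.2]{Vil} the last term carries a minus sign. The condition is introduced there as the expansion of $\PP_{|0}=0$, so we take that sign to be a misprint.}
\[
\PP_{|0}=g^{ij}\left(P_{i|j|0}-2P_iP_{j|0}+P_{i|0\,\cdot j|0}\right)=0 .
\]
Then $\rho$ is constant.
\end{cor}

\begin{rem}
For a Riemannian metric with Ricci tensor $r$, the left hand side of \eqref{key} is $(\nabla_kr_{ab}-2\nabla_ar_{bk})\,y^ay^b$ and $P_i=0$. The average of \eqref{key} is then the classical identity $\partial_k(\operatorname{tr}r)=2\nabla^ar_{ak}$. Thus \eqref{key} plays the role of the contracted Bianchi identity in the usual proof of Schur's theorem.
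\end{rem}

\section{Conclusions}\label{conclusions}

The main theorem of \cite{Vil} has been obtained, under the same hypotheses, from two pointwise identities and integration over one indicatrix. The proof also gives the shorter expression
\[
(n-2)\,\partial_k\rho=2n\,\langle P_{k|0|0}+P_aR^a_k\rangle .
\]
The general Ricci--Schur problem is therefore equivalent to asking whether the Jacobi operator, applied to the mean Landsberg tensor of an Einstein metric, always has zero fiber average. We do not answer this question. Nor do we revisit the independent result of \cite{Vil} on pseudo-Finsler metrics with quadratic Ricci scalar.

\end{document}
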